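\documentclass{scrarticle}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[english]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\Oinf{\mathcal O_\infty}
\newcommand{\phiT}{\phi^{\sim}}
\newcommand{\logT}{\log^{\sim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{thmA}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem*{deftn*}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\title{An elementary approach to\\ Wieferich primes for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

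\maketitle

\setcounter{tocdepth}{2}

\begin{abstract}
Caruso, Gazda and Lucas have shown that, for a small Drinfeld module over $\FF[t]$, the order to which a prime $\p$ is Wieferich is the valuation of a special value of the $\p$-adic $L$-series. They deduce this from the twisted class formula. We give a short proof from the definitions, whose only outside ingredient is the Cayley--Hamilton theorem.

The same argument also leads to the twisted class formula for all Drinfeld modules over $\FF[t]$, and so to a version of the theorem without smallness.
\end{abstract}

\tableofcontents

\section{Introduction}

An odd prime number $p$ is a \emph{Wieferich prime} when the congruence $2^{p-1}\equiv 1$ holds modulo $p^2$, and not merely modulo $p$. The condition first arose in work on Fermat's Last Theorem~\cite{wieferich}. Since the $p$-adic logarithm is an isometry on $1+p\ZZ_p$, it amounts to asking that $p$ divide the $p$-adic integer $(1-\frac1p)\log_p 2$, which is the product of an Euler factor and a logarithm.

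Over the ring $A=\FF[t]$, where $\FF$ is a field with $q$ elements, the Carlitz module takes the place of the multiplicative group. Thakur studied its Wieferich primes and found that a zeta value detects them~\cite{thakur}.

\begin{thm*}[Thakur]
For $q>2$, the Wieferich primes of the Carlitz module are exactly the primes $\p$ which divide the $\p$-adic zeta value $\zeta_\p(1)$.
\end{thm*}

\paragraph{Objectives and results.}

Caruso, Gazda and Lucas~\cite{CGL} extended this theorem to a large family of Drinfeld modules of arbitrary rank. Our purpose is to give a direct proof of their result. We fix a Drinfeld module over $A$, that is, an $\FF$-algebra homomorphism $\phi:A\to A\{\tau\}$ with
\[
\phi_t=t+g_1\tau+\cdots+g_r\tau^r \qquad (r\geq 1,\ g_i\in A,\ g_r\neq 0),
\]
where $\tau$ is the $q$-th power map.

\begin{deftn*}[\cite{CGL}]
For $x\in A$ and an ideal $I\subset A$, let $\pi_x(\phi;I)$ be the ideal $\{a\in A : \phi_a(x)\in I\}$. The \emph{ordic valuation} of $x$ at a prime $\p$ is
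\[
c_\p(\phi;x):=\sup\big\{c\geq 0 : \pi_x(\phi;\p^{c+1})=\pi_x(\phi;\p)\big\}\in\{0,1,\ldots,\infty\}.
\]
We put $c_\p(\phi):=c_\p(\phi;1)$, and call $\p$ a \emph{$\phi$-Wieferich} prime when $c_\p(\phi)>0$.

The module $\phi$ is \emph{small} when $\deg g_i\leq q^i$ for every $i$, and \emph{very small} when all these inequalities are strict.
\end{deftn*}

The $L$-series $L(\phi;T)$, the $\p$-adic $L$-series $L_\p(\phi;T)$ and its leading Taylor coefficient $L^*_\p(\phi;1)$ at $T=1$ are recalled in Subsection~\ref{ssec:reminders}. As in~\cite{CGL}, we denote by $(H)_\p$ the hypothesis that $q>2$ or $\deg\p>1$.

\begin{thmA}[{\cite[Theorem~1]{CGL}}]
\label{thm:main}
Let $\p$ be a prime satisfying $(H)_\p$.
\begin{enumerate}[label=(\arabic*)]
\item For $\phi$ very small, $v_\p\big(L_\p(\phi;1)\big)=c_\p(\phi)$.
\item For $\phi$ small, $v_\p\big(L^*_\p(\phi;1)\big)=c_\p(\phi)$ provided that $1$ is not a torsion point of $\phi$.
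\end{enumerate}
In each case, $\p$ is therefore $\phi$-Wieferich exactly when it divides the $L$-value in question.
\end{thmA}

Here is the idea of the proof. Let $\lambda=\sum_n\ell_nT^n$ be the generating series of the coefficients of the logarithm of $\phi$. The Euler factor at $\p$ is a characteristic polynomial divided by $\p$. By the Cayley--Hamilton theorem, its product with $\lambda$ behaves like $(1-\frac1p)\log_p2$: it is $\p$-integral, and its value at $T=1$ has valuation $c_\p(\phi)$. We then use the integrality \emph{at all primes at once}. It shows that $\lambda/L(\phi;T)$ has coefficients in $A$. When $\phi$ is small, these coefficients have no pole at infinity either, so they are constants. Evaluating them at $t=\infty$ gives
\begin{equation}
\label{eq:identity}
L(\phi;T)=(1+\alpha_1T+\cdots+\alpha_rT^r)\cdot\lambda,
\end{equation}
where $\alpha_i\in\FF$ is the coefficient of $t^{q^i}$ in $g_i$. Theorem~\ref{thm:main} follows at once.

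\paragraph{Relation with earlier work.}

The identity~\eqref{eq:identity} is not new. For the Carlitz module, it is Carlitz's evaluation of the sum of $1/a$ over the monic polynomials $a$ of a given degree~\cite{carlitz}. In general it is equivalent to the computation of \cite[\S2.4]{CGL}, whose essential input is the \emph{$T$-twisted class formula}: the twisted exponential of $L(\phi;T)$ lies in $A[T]$. This refinement of Taelman's theorem~\cite{taelman} is due to Angl\`es and Tavares Ribeiro~\cite{AT}. Much more general versions were proved by Angl\`es, Ngo Dac and Tavares Ribeiro~\cite{ANT} and recently, by a streamlined method, by Caruso, Gazda and Lucas~\cite{CGL2}. These works rest on the structure of modules of units and of class modules. They include a study of units relative to an ideal whose Euler factors have been removed, of which our integrality step can be seen as an elementary counterpart.

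The method closest to ours is that of Anderson~\cite{anderson}, carried over to arbitrary rank by Chang, El-Guindy and Papanikolas~\cite{CEP}. We owe to them the plan of combining integrality at each prime with an estimate at infinity. In~\cite{CEP}, integrality is proved for the exponential of a Dirichlet series, by means of Gekeler's results on the characteristic polynomial of Frobenius, recursions for the Dirichlet coefficients and congruences for the coefficients of $\phi_\p$. Dividing the logarithm by the Euler product, which we never expand, makes all of this unnecessary.

Our local ingredients are also known. The $T$-twist and the $\p$-adic study of its logarithm come from \cite[\S3]{AT}. Moving a point into the domain of the $\p$-adic logarithm with the Euler factor is done in~\cite{AT,CGL}, and the degree comparison which ends the proof of Proposition~\ref{prop:local} is taken from \cite[\S2.3]{CGL}. Our contribution is the observation that this local computation, which is needed anyway, already implies the global identity~\eqref{eq:identity}. The resulting proof of Theorem~\ref{thm:main} uses neither a class formula nor the exponential, and it establishes the convergence of $L_\p(\phi;T)$ along the way.

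\begin{rem*}
Theorem~\ref{thm:main} is entirely proved in Section~\ref{sec:proof}. Section~\ref{sec:general} is a complement on modules which are not small. There we recover the twisted class formula, the general valuation formulas of~\cite{CGL} (with a correction, see Remark~\ref{rem:epsilon}), and the fact that the order of $L_\p(\phi;T)$ at $T=1$ is the same for all $\p$ \cite[Theorem~2]{CGL}. We do not discuss the statistical results of~\cite{CGL}.
\end{rem*}

\paragraph{Notations.}

We write $K:=\FF(t)$. A \emph{prime} is a monic irreducible polynomial $\p\in A$; it comes with a valuation $v_\p$ and a completion $A_\p$. The ring $A_\p\langle T\rangle$ consists of the series in $A_\p[\![T]\!]$ whose coefficients tend to $0$. For $f$ in $A[T]$ or $A_\p\langle T\rangle$, the symbols $f(0)$ and $f(1)$ always refer to the variable $T$. An element $x\in A$ is a \emph{torsion point} if $\phi_a(x)=0$ for some nonzero $a\in A$. We set $g_i=0$ for $i>r$.

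\section{Wieferich primes and the logarithm}
\label{sec:proof}

After recalling the definitions, we examine the logarithm at the finite places, and then at infinity.

\subsection{Reminders on $L$-series and logarithms}
\label{ssec:reminders}

\subsubsection{Euler factors}

Let $\tau$ act on $K[\![T]\!]$ by raising each coefficient to the $q$-th power. The operator
\[
\phiT_t:=t+g_1T\tau+\cdots+g_rT^r\tau^r
\]
is $\FF[T]$-linear. We may therefore substitute it for $t$ in any $a\in A[T]=\FF[T][t]$, and we call the result $\phiT_a$. These operators preserve $A[T]$ and $\p A[T]$ for each prime $\p$. For $f\in A[T]$, the value of $\phiT_a(f)$ at $T=1$ is $\phi_{a(1)}(f(1))$.

If $\p$ has degree $d$, then $A[T]/\p A[T]$ is free of rank $d$ over $\FF[T]$. Let $N_\p\in\FF[T][t]$ be the characteristic polynomial of $\phiT_t$ on this module, written in the variable $t$; it is denoted by $|\phiT(\FF_\p)|$ in~\cite{CGL}. It is monic of degree $d$ in $t$, and $N_\p(0)=\p$. The Cayley--Hamilton theorem says that
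\begin{equation}
\label{eq:CH}
\phiT_{N_\p}(f)\in\p A[T]\qquad\text{for all } f\in A[T].
\end{equation}

\begin{deftn}
The \emph{Euler factor} at $\p$ is $P_\p:=N_\p/\p$. The \emph{$L$-series} and the \emph{$\p$-adic $L$-series} are the following products over primes, taken in $K[\![T]\!]$:
\[
L(\phi;T):=\prod_{\q}P_\q^{-1},\qquad L_\p(\phi;T):=\prod_{\q\neq\p}P_\q^{-1}.
\]
We will see that $L_\p(\phi;T)$ lies in $A_\p\langle T\rangle$. The \emph{special value} $L_\p^*(\phi;1)$ is then defined by writing $L_\p(\phi;T)=(T-1)^kL_\p^*(\phi;T)$ in this ring, with $L^*_\p(\phi;1)\neq0$.
\end{deftn}

\begin{rem}
The products make sense because of the well-known fact that $N_\p$ is a polynomial in $T^d$. To check it, extend scalars to $\overline\FF$ and take for a basis the $d$ primitive idempotents of $(A/\p)\otimes_\FF\overline\FF$. Multiplications become diagonal and $\tau\otimes1$ becomes a cyclic shift. The $(j,k)$ entry of $\phiT_t$ then involves only powers $T^i$ with $i\equiv j-k\pmod d$, so each term of the determinant defining $N_\p$ is a polynomial in $T^d$.
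\end{rem}

\subsubsection{The twisted logarithm}

The coefficients $\ell_n\in K$ of the logarithm of $\phi$ are defined by $\ell_0=1$ and
\begin{equation}
\label{eq:recursion}
\ell_n=\sum_{i=1}^{n}\frac{g_i^{q^{n-i}}}{t-t^{q^n}}\;\ell_{n-i}\qquad(n\geq1).
\end{equation}
The \emph{twisted logarithm} is the $\FF[T]$-linear operator $\logT_\phi:=\sum_{n\geq0}\ell_nT^n\tau^n$ on $K[\![T]\!]$. Comparing the coefficients of $T^n\tau^n$, one sees that~\eqref{eq:recursion} means $\logT_\phi\circ\,\phiT_t=t\logT_\phi$. Hence
\begin{equation}
\label{eq:functional}
\logT_\phi\big(\phiT_a(f)\big)=a\cdot\logT_\phi(f)\qquad\text{for all } a,f\in A[T].
\end{equation}

\subsection{Connection with ordic valuations}

In this subsection, $\p$ is any prime and $d$ is its degree. Smallness plays no role yet.

\begin{lem}
\label{lem:log}
For $y\in\p A[T]$, the series $\logT_\phi(y)$ lies in $\p A_\p\langle T\rangle$. If $(H)_\p$ holds, or if $\p^2$ divides $y(1)$, its value at $T=1$ has the same valuation as $y(1)$.
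\end{lem}

\begin{proof}
The polynomial $t-t^{q^n}$ is squarefree, and $\p$ divides it only when $d$ divides $n$. By induction, \eqref{eq:recursion} gives $v_\p(\ell_n)\geq-\lfloor n/d\rfloor$. For nonzero $z\in\p A$, we get
\begin{equation}
\label{eq:estimate}
v_\p\big(\ell_nz^{q^n}\big)-v_\p(z)\;\geq\;(q^n-1)\,v_\p(z)-\lfloor n/d\rfloor\;\geq\;2^n-1-n\;\geq\;0.
\end{equation}
Applied to the coefficients of $y$, this shows that the polynomials $\ell_nT^n\tau^n(y)$ lie in $\p A_\p[T]$ and that their coefficients tend uniformly to $0$. Their sum is thus in $\p A_\p\langle T\rangle$, and its value at $T=1$ is $\sum_n\ell_nz^{q^n}$ with $z=y(1)$. If $z=0$, we are done. Otherwise, the second expression in~\eqref{eq:estimate} is positive for all $n\geq1$ unless $q=2$ and $d=v_\p(z)=1$. Our hypotheses exclude this case, so the term $n=0$ dominates.
\end{proof}

For $f\in A[T]$, we consider the product of the Euler factor and the logarithm:
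\[
\Lambda_\p(f):=P_\p\cdot\logT_\phi(f).
\]
Only $f=1$ is needed for Theorem~\ref{thm:main}.

\begin{prop}
\label{prop:local}
Let $f\in A[T]$ and $x:=f(1)$.
\begin{enumerate}[label=(\arabic*)]
\item\label{item:integral} The series $\Lambda_\p(f)$ lies in $A_\p\langle T\rangle$.
\item\label{item:value} If $(H)_\p$ holds and $\p\nmid x$, its value at $T=1$ has valuation $c_\p(\phi;x)$. This number is finite when $x$ is not a torsion point.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y:=\phiT_{N_\p}(f)$. We have $y\in\p A[T]$ by~\eqref{eq:CH}, and $\Lambda_\p(f)=\p^{-1}\logT_\phi(y)$ by~\eqref{eq:functional}. Lemma~\ref{lem:log} gives~\ref{item:integral}.

The ideal $\pi_x(\phi;\p)$ contains $N_\p(1)$, since $\phi_{N_\p(1)}(x)=y(1)$. Let $a$ be its monic generator, and write $N_\p(1)=ab$ and $z:=\phi_a(x)\in\p A$. Then $y(1)=\phi_b(z)$, so that under $(H)_\p$ the lemma gives
\begin{equation}
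\label{eq:value}
v_\p\big(\Lambda_\p(f)_{|T=1}\big)=v_\p\big(\phi_b(z)\big)-1.
\end{equation}
On the other hand, the inclusion $\pi_x(\phi;\p^{c+1})\subset\pi_x(\phi;\p)$ is an equality exactly when $a$ belongs to the smaller ideal, that is, when $\p^{c+1}$ divides $z$. Therefore
\begin{equation}
\label{eq:ordic}
c_\p(\phi;x)=v_\p(z)-1,
\end{equation}
which is finite if $x$ is not torsion. If $\p\nmid x$, then $a\neq1$. As $N_\p(1)$ is monic of degree $d$, we get $0\leq\deg b<d$, so $\p\nmid b$. Since $\phi_b(z)\equiv bz\pmod{z^2}$, the right-hand sides of~\eqref{eq:value} and~\eqref{eq:ordic} agree.
\end{proof}

\subsection{The case of small modules}

We now let the prime vary. For $f\in A[T]$ and any prime $\p$, we have
\[
\frac{\logT_\phi(f)}{L(\phi;T)}=\Lambda_\p(f)\cdot\prod_{\q\neq\p}\frac{N_\q}{\q}.
\]
By Proposition~\ref{prop:local}\ref{item:integral}, every factor on the right has $\p$-integral coefficients. Since $\p$ is arbitrary,
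\begin{equation}
\label{eq:global}
\logT_\phi(f)\big/L(\phi;T)\in A[\![T]\!].
\end{equation}

\begin{prop}
\label{prop:small}
Suppose that $\phi$ is small. Let $\alpha_i$ be the coefficient of $t^{q^i}$ in $g_i$, and let $u:=1+\alpha_1T+\cdots+\alpha_rT^r\in\FF[T]$. Then $L(\phi;T)=u\cdot\logT_\phi(1)$.
\end{prop}

\begin{proof}
Let $\Oinf\subset K$ be the ring of rational functions without a pole at $t=\infty$. A bar will denote evaluation at $t=\infty$, applied coefficientwise to $\Oinf[\![T]\!]$.

For each prime $\q$, the polynomials $N_\q$ and $\q$ are monic of the same degree in $t$. Hence $P_\q\in\Oinf[T]$ and $\overline{P_\q}=1$. By smallness, the fraction in~\eqref{eq:recursion} lies in $\Oinf$, and its value at infinity is $-\alpha_i$. By induction, $\ell_n\in\Oinf$ and $\bar\ell_n=-\sum_{i=1}^n\alpha_i\bar\ell_{n-i}$ for $n\geq1$. In other words, $\lambda:=\logT_\phi(1)=\sum_n\ell_nT^n$ lies in $\Oinf[\![T]\!]$ and $\bar\lambda=1/u$.

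Thus $\lambda/L(\phi;T)=\lambda\prod_\q P_\q$ lies in $\Oinf[\![T]\!]$, with value $1/u$ at infinity. By~\eqref{eq:global}, its coefficients belong to $A\cap\Oinf=\FF$. It is therefore equal to $1/u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:small} gives $L_\p(\phi;T)=u\cdot G$ with $G:=\Lambda_\p(1)$. By Proposition~\ref{prop:local}, we have $G\in A_\p\langle T\rangle$ and $v_\p(G(1))=c_\p(\phi)$.

If $\phi$ is very small, then $u=1$, which proves~(1). For~(2), write $u=(T-1)^ku^*$ with $u^*\in\FF[T]$ and $u^*(1)\in\FF^\times$. As $1$ is not torsion, $c_\p(\phi)$ is finite, so $G(1)\neq0$. Hence $L_\p^*(\phi;1)=u^*(1)\,G(1)$, and this has valuation $c_\p(\phi)$.
\end{proof}

\section{Beyond the smallness condition}
\label{sec:general}

From now on, $\phi$ is arbitrary. We explain what the preceding arguments give in this generality.

\subsection{The twisted class formula}

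The integrality statement~\eqref{eq:global} still holds. At infinity, we replace smallness by two standard estimates (compare \cite[\S4.6]{goss} and \cite[\S1.4]{CGL2}), whose proofs we include.

\begin{thm}[\cite{AT}]
\label{thm:class}
There is a unique $u_\phi\in A[T]$ such that $L(\phi;T)=\logT_\phi(u_\phi)$.
\end{thm}

\begin{proof}
For $x\in A$, the series $\logT_\phi(xT^n)/L(\phi;T)$ lies in $xT^n+T^{n+1}A[\![T]\!]$ by~\eqref{eq:global}. We can thus choose $u_0,u_1,\ldots\in A$ one after the other so that $u_\phi:=\sum_nu_nT^n$ satisfies $\logT_\phi(u_\phi)/L(\phi;T)=1$. Let $\exp_\phi=\sum_ne_n\tau^n$ be the inverse of the twisted power series $\sum_n\ell_n\tau^n$, and write $L(\phi;T)=\sum_ns_nT^n$. Then
\[
u_n=\sum_{i=0}^ne_i\,s_{n-i}^{q^i}.
\]
This gives uniqueness. It remains to see that $u_n=0$ for large $n$.

In an $\FF$-basis of $A/\p$, the matrix of $\phiT_t$ has entries of degree at most $r$ in $T$. So the coefficient of $t^{\deg\p-k}$ in $N_\p$ has degree at most $rk$ in $T$. Equivalently, the coefficient of $T^n$ in $P_\p$ has degree at most $-n/r$ in $t$. Among series with constant term $1$, this property passes to products and inverses, whence $\deg s_n\leq-n/r$.

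The relation $\exp_\phi\cdot\,t=\phi_t\cdot\exp_\phi$ reads $(t^{q^n}-t)e_n=\sum_{i=1}^ng_ie_{n-i}^{q^i}$. For large $n$, the quantities $m_n:=q^{-n}\deg e_n$ therefore satisfy $m_n\leq\max(m_{n-1},\ldots,m_{n-r})-\frac12$. They tend to $-\infty$, so $C:=\sup_i(\deg e_i+i/r)$ is finite. The two estimates give $\deg u_n\leq C-n/r$, and the polynomial $u_n$ vanishes for $n>rC$.
\end{proof}

\subsection{Special values}

For $x\in A$, we put $\varepsilon_\p(x):=1$ if $\p\mid x$ and $N_\p(1)=\p$, and $\varepsilon_\p(x):=0$ otherwise. We first remove the restrictions in Proposition~\ref{prop:local}\ref{item:value}.

\begin{lem}
\label{lem:complement}
Let $f\in A[T]$ and $x:=f(1)$, and let $\p$ be any prime.
\begin{enumerate}[label=(\arabic*)]
\item If $x$ is not a torsion point, then $\Lambda_\p(f)$ does not vanish at $T=1$.
\item If $(H)_\p$ holds, then $v_\p\big(\Lambda_\p(f)_{|T=1}\big)=c_\p(\phi;x)+\varepsilon_\p(x)$.
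\end{enumerate}
\end{lem}

\begin{proof}
For~(1), write $\p^2\Lambda_\p(f)=\logT_\phi(y)$ with $y:=\phiT_{\p N_\p}(f)\in\p A[T]$. The element $y(1)=\phi_{\p N_\p(1)}(x)$ is nonzero and lies in $\phi_\p(\p A)\subset\p^2A$, so Lemma~\ref{lem:log} applies.

For~(2), only the case $\p\mid x$ remains. Then~\eqref{eq:value} and~\eqref{eq:ordic} hold with $z=x$ and $b=N_\p(1)$, and $v_\p(b)=\varepsilon_\p(x)$. Applying Lemma~\ref{lem:log} to both sides of $\logT_\phi(\phiT_b(x))=b\logT_\phi(x)$, we find $v_\p(\phi_b(x))=v_\p(b)+v_\p(x)$, as required.
\end{proof}

\begin{thm}
\label{thm:general}
There exist a nonzero $h\in A$, an integer $k\geq0$ and $w\in A[T]$ such that $\phiT_h(u_\phi)=(T-1)^kw$ and $w(1)$ is not a torsion point. One can take $h=1$ if $A$ contains no nonzero torsion point. For every prime $\p$, the series $L_\p(\phi;T)$ lies in $A_\p\langle T\rangle$ and has order exactly $k$ at $T=1$. If $(H)_\p$ holds, then
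\begin{align*}
v_\p\big(L_\p(\phi;1)\big)&=c_\p\big(\phi;u_\phi(1)\big)+\varepsilon_\p\big(u_\phi(1)\big),\\
v_\p\big(L^*_\p(\phi;1)\big)&=c_\p\big(\phi;w(1)\big)+\varepsilon_\p\big(w(1)\big)-v_\p(h).
\end{align*}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:class}, $L_\p(\phi;T)=\Lambda_\p(u_\phi)$, which lies in $A_\p\langle T\rangle$. Start from $(h,k,w)=(1,0,u_\phi)$. As long as $w(1)$ is torsion, choose a nonzero $b\in A$ with $\phi_b(w(1))=0$, taking $b=1$ if $w(1)=0$, and replace the triple by $\big(bh,\,k+1,\,\phiT_b(w)/(T-1)\big)$. At each stage we have $\phiT_h(u_\phi)=(T-1)^kw$, and hence, for all $\p$,
\[
h\cdot L_\p(\phi;T)=(T-1)^k\cdot\Lambda_\p(w).
\]
A nonzero element of $A_\p\langle T\rangle$ has finite order at $T=1$, so the process stops. All the assertions now follow from Lemma~\ref{lem:complement}, applied to $f=u_\phi$ and to $f=w$.
\end{proof}

\begin{rem}
\label{rem:epsilon}
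The term $\varepsilon_\p$ does not appear in the general formulas of \cite[\S2.3]{CGL}. It has no effect on Theorem~\ref{thm:main}, but it cannot be omitted in general. Take $q>2$, $\p=t$ and the very small module $\phi_t=t+(t^2-t)\tau$. Since $\phi_t(1)=t^2$, we have $v_\p(L_\p(\phi;1))=c_\p(\phi)=1$. The module $\psi:=t^{-1}\phi\,t$ has the same Euler factors as $\phi$: the two are conjugate modulo every other prime, and both have $N_\p=t$. Moreover $\logT_\psi(f)=t^{-1}\logT_\phi(tf)$, so $u_\psi=t^{-1}\phiT_t(1)=1+(t-1)T$. Thus $u_\psi(1)=t$ and $c_\p(\psi;u_\psi(1))=0$, whereas $v_\p(L_\p(\psi;1))=1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{anderson}
G.~W. Anderson,
\emph{Log-algebraicity of twisted $A$-harmonic series and special values of $L$-series in characteristic $p$},
J. Number Theory \textbf{60} (1996), 165--209.

\bibitem{ANT}
B.~Angl\`es, T.~Ngo Dac and F.~Tavares Ribeiro,
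\emph{A class formula for admissible Anderson modules},
Invent. Math. \textbf{229} (2022), 563--606.

\bibitem{AT}
B.~Angl\`es and F.~Tavares Ribeiro,
\emph{Arithmetic of function field units},
Math. Ann. \textbf{367} (2017), 501--579; arXiv:1506.06286.

\bibitem{carlitz}
L.~Carlitz,
\emph{On certain functions connected with polynomials in a Galois field},
Duke Math. J. \textbf{1} (1935), 137--168.

\bibitem{CGL}
X.~Caruso, Q.~Gazda and A.~Lucas,
\emph{Wieferich primes for Drinfeld modules},
arXiv:2412.11588 (2024).

\bibitem{CGL2}
X.~Caruso, Q.~Gazda and A.~Lucas,
\emph{Class formulas for effective Anderson motives},
arXiv:2609.17321 (2026).

\bibitem{CEP}
C.-Y. Chang, A.~El-Guindy and M.~A. Papanikolas,
\emph{Log-algebraic identities on Drinfeld modules and special $L$-values},
J. Lond. Math. Soc. (2) \textbf{97} (2018), 125--144; arXiv:1703.03368.

\bibitem{goss}
D.~Goss,
\emph{Basic Structures of Function Field Arithmetic},
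Springer, 1996.

\bibitem{taelman}
L.~Taelman,
\emph{Special $L$-values of Drinfeld modules},
Ann. of Math. (2) \textbf{175} (2012), 369--391.

\bibitem{thakur}
D.~S. Thakur,
\emph{Fermat versus Wilson congruences, arithmetic derivatives and zeta values},
Finite Fields Appl. \textbf{32} (2015), 192--206.

\bibitem{wieferich}
A.~Wieferich,
\emph{Zum letzten Fermat'schen Theorem},
J. Reine Angew. Math. \textbf{136} (1909), 293--302.

\end{thebibliography}

\end{document}
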